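# A short proof of the second moment criterion for processes on regular trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Backhausz, Bordenave and Szegedy [1] says that the sofic entropy of an invariant process on the $d$-regular tree equals its annealed entropy when the independent self-coupling has maximal annealed entropy. We give a short, self-contained proof. One bijection and Stirling's formula replace the enumeration theory of graphs with prescribed neighbourhoods. We also show that, at a fixed radius, the hypothesis must be imposed on couplings of the finite marginals, which is how the original proof uses it. For couplings of the whole process, the fixed-radius statement is false.

## 1. Results

### Notation

Fix $d\ge3$ and a finite set $M$ of colours. Let $T$ be the $d$-regular tree, with a root $o$ whose neighbours are $1,\dots,d$. For $r\ge1$, let $S_r$ be the ball of radius $r$ about $o$, and let $E_r$ be the $(r-1)$-neighbourhood of the edge $\{o,1\}$.

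Let $\mathcal I(M)$ be the set of $\mathrm{Aut}(T)$-invariant laws on $M^T$. Let $\mathcal I_r(M)$ be the set of $\mathrm{Aut}(S_r)$-invariant laws on $M^{S_r}$ whose marginal on $E_r$ is $\mathrm{Aut}(E_r)$-invariant. This is a polytope with rational vertices. A subscript $r$ on a law denotes its marginal on $S_r$.

A *self-coupling* of $\mu\in\mathcal I(M)$ is an element of $\mathcal I(M^2)$ with both marginals $\mu$. A *self-coupling* of $p\in\mathcal I_r(M)$ is an element of $\mathcal I_r(M^2)$ with both marginals $p$.

With $H$ denoting Shannon entropy, the *annealed entropies* are
$$
\Sigma(p)=H(p)-\tfrac d2H(p|_{E_r}),\qquad \Sigma_r(\mu)=\Sigma(\mu_r),\qquad \Sigma(\mu)=\lim_{r\to\infty}\Sigma_r(\mu).
$$
The sequence $\Sigma_r(\mu)$ is nonincreasing, as we reprove in (4).

Let $G_n$ be a uniform simple $d$-regular graph on $[n]$, where $dn$ is always even. The *statistic* of a colouring $f\in M^n$ is the law of the coloured $r$-ball about a uniform vertex, labelled by breadth-first search with uniform tie-breaking. Let $F_{G_n}(p,\varepsilon)$ count the colourings whose statistic is within total variation distance $\varepsilon$ of $p$. Fix any $\alpha\in(0,1)$ and put
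$$
h_n(\mu,r,\varepsilon)=\sup\{t\in\mathbb R:\ \mathbb P(F_{G_n}(\mu_r,\varepsilon)\ge e^{nt})\ge\alpha\}\ \in\ \{-\infty\}\cup[0,\infty).
$$
The *upper sofic entropies* are
$$
\overline h(\mu,r)=\lim_{\varepsilon\to0}\limsup_{n\to\infty}h_n(\mu,r,\varepsilon),\qquad \overline h(\mu)=\lim_{r\to\infty}\overline h(\mu,r).
$$
The lower entropies $\underline h$ use $\liminf$. A process is *$r$-Markov* if the two sides of $\{o,1\}$ are independent given the colours on $E_r$.

### The theorem

**Theorem 1.** *Let $\mu\in\mathcal I(M)$ and $r\ge1$. Then $\overline h(\mu,r)\le\Sigma_r(\mu)$, and the following hold.*

*(a) If $\Sigma(q)\le2\Sigma_r(\mu)$ for every self-coupling $q$ of $\mu_r$, then $\underline h(\mu,r)=\overline h(\mu,r)=\Sigma_r(\mu)$.*

*(b) If $\Sigma(\nu)\le2\Sigma(\mu)$ for every self-coupling $\nu$ of $\mu$, then $\underline h(\mu)=\overline h(\mu)=\Sigma(\mu)$.*

*(c) If $\mu$ is $r$-Markov and*
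$$
\Sigma_r(\nu)\le2\Sigma_r(\mu)\quad\text{for every self-coupling }\nu\text{ of }\mu,\tag{$*_r$}
$$
*then the conclusions of both (a) and (b) hold, and $\Sigma(\mu)=\Sigma_r(\mu)$.*

The main theorem of [1] is Theorem 1.7; all references are to the arXiv version. It makes two assertions.

The first is that $(*_r)$ implies the conclusion of (a). However, the proof in [1, §3.2] applies the hypothesis to every self-coupling of $\mu_r$, and these need not extend to self-couplings of $\mu$. What is proved there is exactly (a). The literal statement is false:

**Theorem 2.** *For $d=3$ and $|M|=6$, there is $\mu\in\mathcal I(M)$ that satisfies $(*_1)$ and has $\Sigma_1(\mu)>0$, but $\overline h(\mu,1)=-\infty$.*

The second assertion, deduced in [1] from the first, is that $(*_r)$ for infinitely many $r$ implies the conclusion of (b). This is true as printed. Letting $r\to\infty$ shows that its hypothesis implies that of (b). Finally, (c) contains the criterion for Markov processes, [1, Theorem 1.11]. We do not treat the separate extension to Galton–Watson trees in [1, §4].

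### Previous proofs

The upper bound goes back to Backhausz and Szegedy [2] and Bordenave and Caputo [5]. The main input for the lower bound is the exact exponential rate of the expected number of colourings.

In [1], this rate is imported from Delgosha and Anantharam [7], who extend [5] to coloured graphs. That theory counts simple graphs with given neighbourhoods through a generalized configuration model, whose short cycles must be controlled. The proof in [1] then divides by the Bender–Canfield count [3] and converts between labelled and unlabelled entropies. It bounds the second moment with an $\varepsilon$-net and applies concentration to a softened partition function.

Shriver [12, Proposition 4.1; 13, Proposition 2.6] proved the analogue of (b) for free groups and the permutation model. The concentration step in [13] is more direct, but the first moment is again imported, from Bowen [6].

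### What is new

We keep the scheme of two moments followed by concentration, which goes back to Frieze [8]. There are three simplifications.

1. We read neighbourhoods in the universal cover. The encoding of neighbourhoods by edge types, due to [5], then becomes an exact bijection for *every* pairing, whatever its cycles. The count reduces to a multinomial coefficient times a matching probability. Reading colours in the cover is the analogue of the pullbacks used for free groups in [6].
2. We take moments at one exact profile, so no nets or approximate couplings are needed.
3. We apply concentration to the distance from a set of pairings. The resulting single inequality gives both (a) and (b).

Besides Stirling's formula and Azuma's inequality, we use only the textbook facts about pairings stated in Section 2. Sections 2–4 are the entire proof of Theorem 1. Section 5 proves Theorem 2, which is new and is not needed for Theorem 1.

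## 2. Pairings and profiles

A *pairing* $m$ is a perfect matching of the half-edges $[n]\times[d]$. It defines a $d$-regular multigraph on $[n]$. For a uniform pairing, this multigraph is simple with probability bounded away from zero, and is then distributed as $G_n$. The expected number of its cycles of any fixed length is bounded [4, §2.4].

Given $m$ and $f\in M^n$, the *view* from a vertex $v$ is the colouring of $S_r$ obtained by unfolding the multigraph along non-backtracking walks from $v$. It is defined up to $\mathrm{Aut}(S_r)$. The *$r$-profile* of $(m,f)$ is the law of the view from a uniform vertex, composed with a uniform automorphism of $S_r$.

The profile always lies in $\mathcal I_r(M)$, because the partner of a uniform half-edge is uniform. Taking profiles commutes with decreasing $r$ and with maps between colour sets.

For a uniform pairing and $p\in\mathcal I_r(M)$, let $Z_n(p)$ count the colourings with profile exactly $p$. Let $F_n(p,\varepsilon)$ count those with profile within $\varepsilon$ of $p$.

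With probability tending to 1, all but $o(n)$ of the $r$-balls are trees. The profile and the statistic then differ by $o(1)$, uniformly in $f$. Conditioning on simplicity preserves events of probability tending to 1. Therefore:

* **(U)** If $\mathbb P(F_n(\mu_r,\varepsilon)\ge e^{nt})\to0$ for some $\varepsilon>0$, then $\overline h(\mu,r)\le t$.
* **(L)** If $\mathbb P(F_n(\mu_r,\varepsilon)\ge e^{nt})\to1$ for every $\varepsilon>0$, then $\underline h(\mu,r)\ge t$.

Cycles and simple graphs play no further role.

## 3. The count

**Lemma 3.** *Fix $d,r,M$.*

*(i) Only $n^{O(1)}$ profiles occur on $n$ vertices, and $\mathbb E Z_n(p)\le e^{n\Sigma(p)+O(\log n)}$ uniformly in $p\in\mathcal I_r(M)$.*

*(ii) Every $p\in\mathcal I_r(M)$ is the limit of a sequence $p^{(n)}\in\mathcal I_r(M)$ with $\mathbb E Z_n(p^{(n)})=e^{n\Sigma(p)+o(n)}$.*

*Proof.* **Stars.** A *branch* $b$ is an isomorphism class of colourings of the rooted $(d-1)$-ary tree of depth $r-1$. Let $|b|$ be the size of the class. A *star* is a tuple $s=(c;b_1,\dots,b_d)$ of a colour and $d$ branches. A colouring of $S_r$ determines a star: the colour of $o$ and the branches at $1,\dots,d$.

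Let $a_i(s)$ be the branch obtained by attaching the $b_j$, $j\ne i$, to a root of colour $c$ and deleting the last level. Thus $a_1$ and $b_1$ are the two halves of $E_r$.

Under $p\in\mathcal I_r(M)$, let $p^*$ be the law of the star and $\pi$ the law of $(a_1,b_1)$. Then $p^*$ is symmetric in the $d$ branches, and $\pi(a,b)=\pi(b,a)$. By invariance, $p$ is uniform on the $\prod_i|b_i|$ colourings with a given star. Likewise $p|_{E_r}$ is uniform on the $|a_1||b_1|$ colourings with given halves.

Put $K=\mathbb E\log|b_1|=\mathbb E\log|a_1|$. Then $H(p)=H(p^*)+dK$ and $H(p|_{E_r})=H(\pi)+2K$. As in [1, §2.3], $K$ cancels:
$$
\Sigma(p)=H(p^*)-\tfrac d2H(\pi).\tag{1}
$$

**The bijection.** Given stars $\mathbf s=(s_1,\dots,s_n)$, give the half-edge $(v,i)$ the *type* $(a_i(s_v),b_i(s_v))$. Say that $m$ *fits* $\mathbf s$ if it pairs each type $(a,b)$ only with type $(b,a)$. Let $f(v)$ be the central colour of $s_v$. We claim:

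> $m$ fits $\mathbf s$ if and only if every $b_i(s_v)$ is the branch seen through $(v,i)$ when $(m,f)$ is unfolded.

The "if" direction is immediate. Conversely, suppose that $m$ fits $\mathbf s$ and pairs $(v,i)$ with $(w,j)$. Then $b_i(s_v)=a_j(s_w)$. This branch has root colour $f(w)$, and its subtrees are the truncations of the $b_l(s_w)$, $l\ne j$. So all branches are correct at depth 0, and if all are correct down to depth $k<r-1$, then all are correct down to depth $k+1$. This proves the claim.

For each $m$, colourings therefore correspond bijectively to the sequences that $m$ fits. Let $\mathcal S_p$ be the set of sequences whose empirical law, averaged over permutations of the $d$ branches, is $p^*$. Then
$$
\mathbb E Z_n(p)=\sum_{\mathbf s\in\mathcal S_p}\mathbb P(m\text{ fits }\mathbf s).\tag{2}
$$

**Counting.** Every $\mathbf s\in\mathcal S_p$ has exactly $N_{ab}=dn\,\pi(a,b)$ half-edges of type $(a,b)$. If some $N_{aa}$ is odd, no pairing fits. Otherwise, ordering the branches arbitrarily,
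$$
\mathbb P(m\text{ fits }\mathbf s)=\frac{\prod_{a<b}N_{ab}!\ \prod_a(N_{aa}-1)!!}{(dn-1)!!}=e^{-\frac{dn}2H(\pi)+O(\log n)}.\tag{3}
$$
Here we used that, for $k\le dn$, $k!=(k/e)^kn^{O(1)}$ and, for even $k$, $(k-1)!!=(k/e)^{k/2}n^{O(1)}$.

Each $\mathbf s\in\mathcal S_p$ has probability $e^{-nH(p^*)}$ under $(p^*)^{\otimes n}$, so $|\mathcal S_p|\le e^{nH(p^*)}$. With (1)–(3), this gives the bound in (i). There are only polynomially many profiles, since a profile is determined by the number of stars of each kind.

If $np$ has integer entries, then
$$
|\mathcal S_p|\ge\frac{n!}{\prod_s(np^*(s))!}=e^{nH(p^*)+O(\log n)}.
$$
If also all $N_{aa}$ are even, it follows that $\mathbb E Z_n(p)=e^{n\Sigma(p)+O(\log n)}$.

**Rounding.** Write $p=\sum_j\lambda_jv_j$ as a convex combination of the vertices of $\mathcal I_r(M)$. Choose an even $L>0$ such that every $Lv_j$ has even integer entries. Let $\delta$ be the point mass at a constant colouring, and define
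$$
np^{(n)}=\sum_j\lfloor\lambda_jn/L\rfloor\,Lv_j+\ell_n\delta,
$$
where $\ell_n$ makes the total mass $n$. The integers $\ell_n$ are nonnegative and bounded, so $p^{(n)}\in\mathcal I_r(M)$ and $p^{(n)}\to p$. Also $np^{(n)}$ has integer entries, and its numbers $N_{aa}$ are even because $d\ell_n\equiv dn\equiv0\pmod2$. Continuity of $\Sigma$ gives (ii). ∎

The lemma also gives monotonicity in the radius. If $r\le R$ and $p\in\mathcal I_R(M)$, then $Z_n(p^{(n)})\le Z_n(p^{(n)}_r)$. Apply (ii) on the left and (i) on the right to get
$$
\Sigma(p)\le\Sigma(p_r).\tag{4}
$$

## 4. Proof of Theorem 1

For a nonempty set $A$ of pairings, let $D_A(m)=\min_{m'\in A}|m\setminus m'|$. We need the standard estimate
$$
\mathbb E D_A\le\sqrt{8dn\log(1/\mathbb P(A))}.\tag{5}
$$
Here is the martingale proof, due to Maurey [10]. Reveal a uniform ordering of the $dn$ half-edges one entry at a time, and pair consecutive entries. For two choices $x,y$ of the next entry, transposing $x$ and $y$ matches up the possible completions. This transposition changes at most two pairs. So the Doob martingale of $D_A$ has $dn$ increments, each bounded by 2. Azuma's inequality gives
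$$
\mathbb P(A)=\mathbb P(D_A=0)\le\exp\big(-(\mathbb E D_A)^2/(8dn)\big),
$$
which is (5).

For $p\in\mathcal I_R(M)$, define
$$
\Delta(p)=\max\{\Sigma(q):q\text{ is a self-coupling of }p\}-2\Sigma(p).
$$
The independent coupling shows that $\Delta(p)\ge0$.

**Proposition 4.** *Let $r\le R$, $p\in\mathcal I_R(M)$, $t<\Sigma(p)$ and $\varepsilon>0$. Then*
$$
\limsup_{n\to\infty}\mathbb P\big(F_n(p_r,\varepsilon)<e^{nt}\big)\le\frac{4|S_r|}{\varepsilon}\sqrt{8d\,\Delta(p)}.
$$

*Proof.* Take $p^{(n)}$ from Lemma 3(ii). Put $Z=Z_n(p^{(n)})$ and $A=\{Z\ge e^{nt}\}$.

A pair of colourings is an $M^2$-colouring, so $Z^2=\sum_qZ_n(q)$, where $q$ ranges over the self-couplings of $p^{(n)}$. Any limit point of such couplings is a self-coupling of $p$. By Lemma 3(i), compactness and continuity,
$$
\mathbb E Z^2\le e^{n(2\Sigma(p)+\Delta(p))+o(n)}.
$$
By Cauchy–Schwarz,
$$
e^{n\Sigma(p)+o(n)}=\mathbb E Z\le e^{nt}+\sqrt{\mathbb P(A)\,\mathbb E Z^2}.
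$$
Hence $\mathbb P(A)\ge e^{-n\Delta(p)-o(n)}$, and (5) gives $\mathbb E D_A\le n\sqrt{8d\,\Delta(p)}+o(n)$.

Suppose that $D_A(m)\le\varepsilon n/(4|S_r|)$, and let $m'\in A$ be nearest to $m$. Changing $k$ pairs changes at most $2k|S_r|$ views of radius $r$. So the $r$-profiles of any colouring on $m$ and on $m'$ differ by at most $\varepsilon/2$.

On $m'$, at least $e^{nt}$ colourings have $r$-profile $p^{(n)}_r$, which is within $\varepsilon/2$ of $p_r$ for large $n$. The same colourings show that $F_n(p_r,\varepsilon)\ge e^{nt}$ on $m$. Markov's inequality for $D_A$ completes the proof. ∎

**The upper bound.** Let $t>\Sigma_r(\mu)$. By Lemma 3(i) and continuity, $e^{-nt}\mathbb E F_n(\mu_r,\varepsilon)\to0$ for small $\varepsilon$. Markov's inequality and (U) give $\overline h(\mu,r)\le t$. Thus $\overline h(\mu,r)\le\Sigma_r(\mu)$ and $\overline h(\mu)\le\Sigma(\mu)$.

**Part (a).** The hypothesis says that $\Delta(\mu_r)=0$. Apply Proposition 4 with $R=r$, and then (L).

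**Part (b).** By the upper bound, we may assume $\Sigma(\mu)>-\infty$. For each $R$, let $q^R$ attain the maximum in $\Delta(\mu_R)$. Pass to a subsequence along which $q^R_k$ converges for every $k$.

The limits are consistent, so they are the marginals of a law $\nu$ on $(M^2)^T$. This law is invariant under the stabilizers of the vertex $o$ and of the edge $\{o,1\}$, which generate $\mathrm{Aut}(T)$. So $\nu$ is a self-coupling of $\mu$. By (4), along the subsequence,
$$
\limsup_R\Sigma(q^R)\le\inf_k\lim_R\Sigma(q^R_k)=\Sigma(\nu)\le2\Sigma(\mu).
$$
Hence $\Delta(\mu_R)\to0$ along it.

Now fix $r$, $\varepsilon$ and $t<\Sigma(\mu)$. Apply Proposition 4 to $p=\mu_R$ and let $R\to\infty$ along the subsequence. The constant does not depend on $R$, so $\mathbb P(F_n(\mu_r,\varepsilon)\ge e^{nt})\to1$. By (L), $\underline h(\mu,r)\ge\Sigma(\mu)$ for every $r$, which proves (b). In particular, approximating colourings exist with probability tending to 1, so $\mu$ is strongly typical in the sense of [1].

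**Part (c).** Let $X$ have law $\mu$ and let $k\ge r$. The two sides of $\{o,1\}$ remain independent given $X_{E_k}$. Let $L_i$ be the set of vertices at distance $k+1$ from $o$ in direction $i$, and put $\kappa=H(X_{L_1}\mid X_{E_k})$. The chain rule, invariance and conditional independence give
$$
H(X_{S_{k+1}})=H(X_{S_k})+d\kappa,\qquad H(X_{E_{k+1}})=H(X_{E_k})+2\kappa.
$$
Thus $\Sigma_{k+1}(\mu)=\Sigma_k(\mu)$, and so $\Sigma(\mu)=\Sigma_r(\mu)$.

By (4) and $(*_r)$, every self-coupling $\nu$ satisfies $\Sigma(\nu)\le\Sigma_r(\nu)\le2\Sigma(\mu)$. So (b) applies, and
$$
\Sigma_r(\mu)=\underline h(\mu)\le\underline h(\mu,r)\le\overline h(\mu,r)\le\Sigma_r(\mu).
$$
This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Let $d=3$, $S=S_1$, $E=E_1$ and $M=\mathbb F_3\times\mathbb F_2$. We construct a process $(Y,W)$ with $\Sigma_1(Y)=0$ in which $W$ looks like independent noise on $S$, although it is a function of $Y$. A small perturbation then makes $\Sigma_1(Y)$ negative while preserving $(*_1)$.

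The process $Y$ is suggested by the work of Huang [9] and Mészáros [11] on random regular graphs modulo a prime. Masking negative annealed entropy by independent noise appears in [6, §1.2].

### The construction

Let $Y$ be Haar-distributed on the compact group
$$
\Big\{y\in\mathbb F_3^T:\ \sum_{w\sim v}y_w=0\text{ for every }v\Big\}.
$$
Equivalently, $Y_o,Y_1,Y_2$ and the values at the first child of each $v\ne o$ are independent and uniform, and they determine the rest.

Let $\xi_v$ indicate that the three neighbours of $v$ have equal values. For $v\ne o$, this happens exactly when the first child of $v$ agrees with its parent. So the $\xi_v$, $v\ne o$, are independent Bernoulli$(1/3)$ variables, independent of $Y_S$.

For adjacent $v,w$ and $k\ge1$, let $N_k(v,w)$ be the sum of $\xi$ over the vertices at distance $3k$ from $v$ in direction $w$. The sequence $(N_k(v,w))_{k\ge1}$ consists of independent binomial variables. Its law is nonatomic and does not depend on $(v,w)$. Fix a Borel set of probability $1/2$ for this law, and let $\beta(v,w)$ indicate that the sequence lies in it. Put
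$$
W_v=\sum_{w\sim v}\beta(v,w)\pmod2.
$$
The law $\mu^0$ of $(Y,W)$ is invariant. Since $W$ is a function of $\xi$, it is unchanged when $Y$ is replaced by $\pm Y+c$.

Let $i\in\{1,2,3\}$ and let $j$ be a child of $i$. The bits $\beta(o,i)$, $\beta(i,j)$ and $\beta(i,o)$ use $\xi$ at depths $3k$, $3k+1$ and $3k-1$, respectively. So the nine bits of the first two kinds are independent of each other, of the three remaining bits, and of $Y_S$. Hence $W_S$ is uniform and independent of $Y_S$.

In other words, $u:=\mu^0_1$ is uniform on
$$
\Omega=\{(y,w)\in M^S:\ y_1+y_2+y_3=0\},
$$
and $\Sigma(u)=\log(3^3\cdot2^4)-3\log6=\log2$.

We show that Theorem 2 holds, for all small $\theta>0$, with
$$
\mu^\theta=(1-\theta)\mu^0+\theta\,\delta_{\mathbf 0},
$$
where $\mathbf 0$ is the all-zero colouring. By continuity, $\Sigma_1(\mu^\theta)>0$ for small $\theta$.

### Step 1: $\overline h(\mu^\theta,1)=-\infty$ for $0<\theta<1$

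Let $U$ be any invariant $\mathbb F_3^k$-valued process with $U_1+U_2+U_3=0$. Writing $I$ for mutual information,
$$
H(U_S)=H(U_o,U_1,U_2)=2H(U_E)-H(U_o)-I(U_1;U_2\mid U_o).
$$
Therefore
$$
\Sigma_1(U)=-\tfrac12I(U_o;U_1)-I(U_1;U_2\mid U_o)\le0.\tag{6}
$$
Under $\mu^\theta$, the events $\{Y_o=0\}$ and $\{Y_1=0\}$ have covariance $\frac49\theta(1-\theta)>0$. So $\Sigma_1(Y)<0$.

By Lemma 3(i), for small $\varepsilon$, with probability tending to 1 no $\mathbb F_3$-colouring has profile within $\varepsilon$ of the law of $Y_S$. On this event $F_n(\mu^\theta_1,\varepsilon)=0$, as one sees by projecting to the first coordinate. Now apply (U).

### Step 2: a self-coupling $\nu$ of $\mu^0$ with $\Sigma_1(\nu)\ge\log4$ has $\nu_1=u\otimes u$

Write the two copies as $(Y,W)$ and $(Y',W')$, and put $U=(Y,Y')$ and $V=(W,W')$. Let
$$
x=H(V_o\mid U_E)=H(V_1\mid U_E),\qquad y=H(V_1\mid V_o,U_E).
$$
Then $y\le x\le\log4$, $H(V_E\mid U_E)=x+y$ and $H(V_S\mid U_S)\le x+3y$. By (6),
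$$
\Sigma_1(\nu)=\Sigma_1(U)+H(V_S\mid U_S)-\tfrac32(x+y)\le\tfrac12(3y-x)\le y\le\log4.
$$
So equality holds throughout. This forces $\Sigma_1(U)=0$ and $H(V_S\mid U_S)=4\log4$. In particular, $V_S$ is uniform and independent of $U_S$.

By (6), the variables $U_o,U_1,U_2$ are independent. They and $U_3=-U_1-U_2$ all have the same law. So every character $\chi$ of $\mathbb F_3^2$ satisfies $|\mathbb E\chi(U_o)|=|\mathbb E\chi(U_o)|^2$.

Suppose this modulus is 1 for a nontrivial $\chi$. Then a nontrivial linear combination of $Y_o$ and $Y'_o$ is constant. Both variables are uniform, so $Y'_o=\pm Y_o+c$. By invariance, the same relation holds at every vertex. Hence $W'=W$, contradicting the uniformity of $V_S$.

Thus all nontrivial Fourier coefficients vanish, and $U_o$ is uniform. It follows that $\nu_1=u\otimes u$.

### Step 3: $\Sigma$ is concave near $u\otimes u$

Let $Q$ be the polytope of laws in $\mathcal I_1(M^2)$ supported on $\Omega^2$. The function $\Sigma$ is smooth on $Q$ near $u\otimes u$.

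Let $(z_o,z_1,z_2,z_3)$ have law $u\otimes u$, and use the corresponding $L^2$ norm. Write a direction tangent to $Q$ as $g\cdot(u\otimes u)$, where $\mathbb E g=0$. The second derivative of $\Sigma$ at $u\otimes u$ in this direction is
$$
-\|g\|^2+\tfrac32\|g_E\|^2,\qquad\text{where } g_E=\mathbb E[g\mid z_o,z_1].
$$
By edge symmetry, $g_E=\varphi(z_o)+\varphi(z_1)+\psi(z_o,z_1)$, where $\varphi$ has mean zero and $\psi$ has mean zero in each variable.

For $i\ne j$, the variables $z_o,z_i,z_j$ are independent. So the seven functions $\varphi(z_v)$, $v\in S$, and $\psi(z_o,z_i)$, $1\le i\le3$, are orthogonal. Since $g$ is symmetric in the leaves, each has inner product with $g$ equal to its squared norm. Bessel's inequality gives
$$
\|g\|^2\ge4\|\varphi\|^2+3\|\psi\|^2\ge2\|g_E\|^2.
$$
The second derivative is therefore at most $-\frac14\|g\|^2$. Hence $\Sigma$ is concave on a convex neighbourhood $\mathcal N$ of $u\otimes u$ in $Q$.

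### Step 4: $\mu^\theta$ satisfies $(*_1)$ for small $\theta$

Suppose not. Then along a sequence $\theta\to0$ there are self-couplings $\nu^\theta$ of $\mu^\theta$ with $\Sigma_1(\nu^\theta)>2\Sigma_1(\mu^\theta)$. A subsequence converges weakly to a self-coupling $\nu$ of $\mu^0$ with $\Sigma_1(\nu)\ge\log4$.

Put $q=\nu^\theta_1$ and $p=\mu^\theta_1$. By Step 2, both $q$ and $p\otimes p$ eventually lie in $\mathcal N$. The derivative of $H$ at $p\otimes p$ in the direction $q-p\otimes p$ is
$$
-\sum_{\omega,\omega'\in\Omega}(q-p\otimes p)(\omega,\omega')\,\big(\log p(\omega)+\log p(\omega')\big)=0,
$$
because the two laws have the same marginals. The same calculation applies on $E$, so the derivative of $\Sigma$ vanishes too. By Step 3, $\Sigma(q)\le\Sigma(p\otimes p)=2\Sigma(p)$, a contradiction. This proves Theorem 2. ∎
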